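# Synchronization of chaotic systems: the microscopic onset as a phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local synchrony between a chaotic master and a mismatched slave is measured by the synchronization points percentage (SPP), the fraction of sampled states whose nearest neighbors agree in the two systems. Simulations suggest that SPP builds up gradually, ahead of global synchrony, starting from the sparse and weakly expanding parts of the attractor. Here we derive its behavior for a large number $N$ of samples. For general master-slave flows we prove that SPP tends to zero unless the master determines the slave almost everywhere, up to finitely many values. For a class of nonlinear stretch-and-fold maps we prove that the build-up is a continuous phase transition, rounded by the finite sample. At a small distance $\epsilon$ above threshold, SPP is of order $\epsilon+(\ln N)^{-1/2}$. Below threshold it decays as a power of $N$, whose exponent we obtain exactly. We also determine which points synchronize first, and the slave's spectrum of generalized dimensions. The order of synchronization is set by the slave's contraction relative to the master's, and can run from dense to sparse regions as well as from sparse to dense.

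---

Coupled rhythms lock to one another in lasers, hearts and neural circuits, and they can do so even when each rhythm is chaotic [1]. Mismatched chaotic systems cannot follow identical trajectories. Their synchrony is recognized through neighborhoods: states that are close in one system should be close in the other [2]. The synchronization points percentage (SPP) applies this test point by point [3].

Lahav *et al.* [4] used SPP to describe synchronization microscopically. In simulations of two Rössler oscillators with $10^4$ samples, synchronization points appeared well before complete synchronization, first in regions of low density and low expansion rate. They later reported a *zipper effect*, in which the generalized dimensions $D_q$ of master and slave merge from the sparse end of the spectrum [5]. Rigorous work on this picture has treated unimodal maps. It established the convergence of invariant measures at extreme couplings, and proposed an explanation of the zipper through densities bounded away from zero [6,7].

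Related results concern the function that maps master to slave. Its differentiability is decided by comparing the contraction rates of the two systems [8], and its roughness hinders detection [9]. Neighbor statistics are known to be sensitive to differences in dimension [10], and filtering a chaotic signal produces transitions in $D_q$ [11]. The large-sample limit of the false nearest neighbors test for embedding dimension has also been studied [12]. To our knowledge, however, there is no theory of how many synchronization points there are, or of where they lie.

We supply such a theory in two steps. We first prove constraints on SPP for general master-slave flows, the Rössler pair included. We then solve a class of nonlinear maps, obtaining the critical behavior of SPP, the statistics of the synchronization points, and the order in which the zipper closes.

We begin with smooth flows of the form

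$$
\dot{\mathbf x}_1=f_1(\mathbf x_1),\qquad \dot{\mathbf x}_2=f_2(\mathbf x_2)+k(\mathbf x_1-\mathbf x_2). \tag{1}
$$

Let $\mu$ be an ergodic invariant measure with compact support, which we call the attractor. Its marginals are $\mu_1,\mu_2$, and $\langle\cdot\rangle$ is its mean. Below, $c$ and $C$ are positive constants, $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$.

Fix a state $\mathbf z=(\mathbf x_1,\mathbf x_2)$ on the attractor and draw $N$ further states independently from $\mu$. We call $\mathbf z$ a *synchronization point* if at least $m$ of them are both among its $n_1$ nearest neighbors in the master and among its $n_2$ nearest neighbors in the slave. The integers $1\le m\le n_{1,2}\le n$ are fixed, and ties are broken at random. We write $\sigma(\mathbf z)$ for the probability of this event and set $\mathrm{SPP}=\langle\sigma\rangle$. When neighborhoods are sized by the number of points they hold, the confidence test of [4] is the case $n=5$, $m=2$.

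To estimate $\sigma$, let $B_1$ and $B_2$ be the balls around $\mathbf x_1$ and $\mathbf x_2$ that each have mass $l/N$. Denote their radii by $r_1,r_2$, and put $h_l=N\mu(B_1\times B_2)\le l$. Unless stated otherwise, $l=1$. For any measure and $N\ge 4m$,

$$
h_1^m\;\lesssim\;\sigma\;\lesssim\;\sum_{l=1}^N e^{-l/4}\,h_l^m . \tag{2}
$$

For the lower bound, it suffices that $m$ samples fall in $B_1\times B_2$ and that the rest avoid both balls. This has probability at least $\binom Nm(h_1/N)^m(1-2/N)^N$.

For the upper bound, choose $m$ shared neighbors, in at most $N^m$ ways. Let $l$ be the least index for which $B_1\times B_2$ contains them all; a given $l$ has probability at most $(h_l/N)^m$. One of the two balls of mass $(l-1)/N$ must then hold fewer than $n$ of the other samples. If $X$ is the number it holds, $\Pr(X<n)\le 2^n\,\mathbb E\,2^{-X}\le2^ne^{-(l-1)/4}$. This proves (2).

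Our first result is that local synchrony cannot survive the large-sample limit without global synchrony. *Either $\mathrm{SPP}\to0$ as $N\to\infty$, or there is an integer $n_0$ such that, given almost any master state, the slave occupies exactly $n_0$ equally likely states.*

To see this, let $\mu(\cdot|\mathbf x_1)$ be the conditional law of the slave. By the Besicovitch differentiation theorem, $\mu(B_1\times O)/\mu_1(B_1)\to\mu(O|\mathbf x_1)$ almost everywhere, for all sets $O$ in a countable base of open sets. Since $B_2$ shrinks to $\mathbf x_2$,

$$
\limsup_{N\to\infty} h_l\le l\,\mu(\{\mathbf x_2\}|\mathbf x_1).
$$

The flow is invertible and the master is autonomous, so conditional laws are carried bijectively onto conditional laws. The weight $\mu(\{\mathbf x_2\}|\mathbf x_1)$ is therefore invariant, and hence constant by ergodicity. If it is positive, it equals $1/n_0$ for some integer $n_0$. If it is zero, (2) and dominated convergence give $\mathrm{SPP}\to0$.

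In particular, *$\mathrm{SPP}\to0$ whenever $\mu$ is a Sinai-Ruelle-Bowen (SRB) measure and the slave has a positive conditional Lyapunov exponent.* Indeed, the entropy of an SRB measure is the sum of all its positive exponents, while the entropy of $\mu_1$ is at most the sum of the master's positive exponents [13]. The two entropies thus differ, which is impossible for a finite-to-one extension. Reference [4] reports two positive exponents at $k\approx0.1$, where it finds $\mathrm{SPP}\approx30\%$. If the measure there is SRB, a nonzero SPP at that coupling is a finite-sample effect.

The flow also constrains individual points. Suppose that both velocities are nonzero at $\mathbf z$, and that the local dimensions $\alpha_j=\lim_{r\to0}\ln\mu_j(B(\mathbf x_j,r))/\ln r$ exist in $(0,\infty)$. Then

$$
\sigma(\mathbf z)\le N^{-m|1/\alpha_1-1/\alpha_2|+o(1)} . \tag{3}
$$

Say that $r_1\le r_2$; the other case is symmetric. Transport $B_1\times B_2$ along the flow for the times $iCr_1$, with integers $0\le i\le r_2/r_1$. For a suitable $C=C(\mathbf z)$ the copies are disjoint, because the master advances by more than $2r_1$ at each step. They have equal mass and stay within $O(r_2)$ of $\mathbf z$. Hence

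$$
\mu(B_1\times B_2)\le (r_1/r_2)\,\mu_2\big(B(\mathbf x_2,C'r_2)\big).
$$

For $l\le(\ln N)^2$ we have $r_j=N^{-1/\alpha_j+o(1)}$, and the last mass is $N^{-1+o(1)}$. Larger $l$ contribute less than any power of $N$ to (2), so (3) follows. Thus a point can remain synchronized only if its local dimensions in the two systems match. The results so far do not use the form of the coupling, so they also cover coupling through a single variable.

For the uniform coupling (1), a persistent regime does exist. *Suppose that $\|Df_{1,2}\|\le L$ on a convex set containing both attractors, and that the master attractor contains no equilibrium. For $k>4L$, SPP does not tend to zero.*

Let $\Delta_1,\Delta_2$ be the master and slave separations of two trajectories on the attractor. The difference $\mathbf e=\Delta_2-\Delta_1$ obeys $\dot{\mathbf e}=(J_2-k)\mathbf e+(J_2-J_1)\Delta_1$, with averaged Jacobians $\|J_j\|\le L$. It is bounded, and $|\Delta_1(-t)|\le e^{Lt}|\Delta_1(0)|$. Integrating from $t=-\infty$ gives $|\mathbf e|\le2L|\Delta_1|/(k-2L)$. The map from master to slave is therefore bi-Lipschitz, and $h_1\ge N\mu_1(B(\mathbf x_1,r_1/\kappa))$ for some constant $\kappa>1$.

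Suppose that $\mathrm{SPP}\to0$, and write $r(N)$ for $r_1$. By (2), $h_1\to0$ in probability. For each integer $i$, we then have $r(N)\le\kappa\, r(iN)$ with probability tending to one. Transporting $i$ disjoint copies of a ball along the flow shows that $r(N)\le Ci\,r(iN)$ everywhere, for large $N$. Hence $G(N)=\langle-\ln r(N)\rangle$ satisfies $\limsup_N[G(iN)-G(N)]\le\ln\kappa$ for every $i$.

On the other hand, in phase-space dimension $d_0$ the points with $r(N)>\rho$ lie in $O(\rho^{-d_0})$ cubes, each of mass below $1/N$. This gives $G(N)\ge c\ln N-C$. The two bounds contradict each other along the powers of a large $i$, which proves the claim.

To resolve the passage between the two regimes, we turn to stretch-and-fold maps $f_j(u,v)=(T(u),g_j(u,v))$ of the unit square, coupled as in [5–7]:

$$
\mathbf x_1\mapsto f_1(\mathbf x_1),\qquad \mathbf x_2\mapsto e^{-k}f_2(\mathbf x_2)+(1-e^{-k})f_1(\mathbf x_1). \tag{4}
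$$

The map $T$ is continuous and has finitely many branches, at least two, each mapped onto $[0,1]$. On each closed branch, $T$ and $g_{1,2}$ are $C^2$, with $|T'|>1$ and $0<\partial_vg_j<1$. On branch $i$, both $g_j$ take values in a closed interval $V_i$, and these intervals are disjoint. The functions are otherwise arbitrary. The mismatch lies in the contracting coordinate.

We take $k>k_0=\ln\max|T'|$, noting that $k_0\ge\ln2$. Then $u_2-u_1$ decays exponentially, and by the Borel-Cantelli lemma the two systems eventually follow the same branches for almost every initial state. A point of the attractor is specified by the common $u$ and by the past branches $\omega_1,\omega_2,\dots$, the most recent first. We let $\mu$ be the natural measure, and define the local multipliers

$$
p=1/|T'|,\qquad a=\partial_vg_1,\qquad b=\partial_vg_2,\qquad \xi=\ln(b/a)-k .
$$

Let $P_t$ and $A_t$ be the products of $p$ and $a$ over the last $t$ steps, let $S_t$ be the corresponding sum of $\xi$, and set

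$$
Z_t=\sum_{l=0}^t e^{S_l}. \tag{5}
$$

By bounded distortion, $P_t$, $A_t$, $e^{S_t}$ and $Z_t$ are determined up to bounded factors by the word $w=\omega_1\dots\omega_t$. We may thus treat them as functions of $w$. The states with past $w$ and with $u$ in an interval $I$ have mass $\asymp|I|P_t$.

We use the following standard facts [14]. For a positive Hölder weight $\varphi$, the sum of $\prod\varphi$ over words of length $t$ is $\asymp\mathcal L[\varphi]^t$ for some number $\mathcal L[\varphi]$. For weights constant on each branch, $\mathcal L[\varphi]=\sum_i\varphi_i$. An associated Gibbs measure gives each word probability $\asymp\mathcal L[\varphi]^{-t}\prod\varphi$. It mixes exponentially, and fixed deviations of its time averages are exponentially rare. The function $\ln\mathcal L$ is convex and analytic in $\ln\varphi$, and its first two derivatives are the Gibbs mean and asymptotic variance. The weight $p$ has $\mathcal L[p]=1$ and Gibbs measure $\mu$.

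We first compute $\sigma$ at every point. Take two states with equal $u$ whose pasts agree for exactly $t$ steps. At time $-t$ they lay in different intervals $V_i$, so their separations in $v_1$ and $v_2$ had the same sign and were of order one. Since then, up to bounded distortion, the separations have been multiplied by the matrices

$$
a\begin{pmatrix}1&0\\ 1-e^{-k}&e^{\xi}\end{pmatrix}.
$$

All entries are nonnegative, so nothing cancels. For a fixed past, the $v_j$ are uniformly Lipschitz in $u$. Any two states whose pasts agree for exactly $t$ steps therefore satisfy

$$
|\mathbf x_1-\mathbf x_1'|\asymp|u-u'|+A_t,\qquad |\mathbf x_2-\mathbf x_2'|\asymp|u-u'|+A_tZ_t . \tag{6}
$$

Over $l$ further steps, each of $P_t$, $A_t$ and $A_tZ_t$ shrinks by a factor between $ce^{-Cl}$ and $Ce^{-cl}$. For the last of these, (5) gives $A_{t+l}Z_{t+l}\le(1+l)\theta^lA_tZ_t$, where $\theta<1$ bounds $a$ and $b$. A ball of radius $r$ is thus comparable to an interval of length $r$ in $u$, combined with a past word of the depth at which $A_t$ (master) or $A_tZ_t$ (slave) reaches $r$.

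Let $t_1\le t_2$ be the first depths at which $P_tA_t$ and $P_tA_tZ_t$, respectively, drop below $1/N$. Both are $\asymp\ln N$. The balls of mass $1/N$ have depths $t_j+O(1)$ and radii $r_j\asymp1/(NP_{t_j})$. Their intersection combines the shorter interval with the longer word, so $h_1\asymp Nr_1P_{t_2}$. Replacing $1/N$ by $l/N$ shifts the depths by $O(1+\ln l)$, so $h_l\lesssim l^Ch_1$. Now (2) gives, uniformly on the attractor,

$$
\sigma\asymp\left(\frac{P_{t_2}}{P_{t_1}}\right)^m,\qquad Z_{t_1}^{-C}\lesssim\sigma\lesssim Z_{t_1}^{-c}. \tag{7}
$$

The second statement holds because $P_tA_tZ_t$ falls by a factor $\asymp Z_{t_1}$ between the two depths, so that $1+t_2-t_1\asymp1+\ln Z_{t_1}$.

We can now state the main result. Put $\epsilon=k-\langle\ln(b/a)\rangle$, and let $k_*>k_0$ be a coupling at which $\epsilon=0$. For linear branches, $\epsilon=k-k_*$. At $k_*$ the contracting exponents of master and slave coincide, which is the typical-orbit criterion of [8]. We assume that $\Sigma^2=\lim_t\mathrm{Var}(S_t)/t$ is positive at $k_*$. This holds unless all periodic orbits have the same average of $\ln(b/a)$ [14].

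*For every $\epsilon>0$, SPP stays bounded away from zero as $N\to\infty$. For $\epsilon\ge0$, uniformly in $N$ and in $k$ near $k_*$,*

$$
\mathrm{SPP}\asymp\epsilon+\frac1{\sqrt{\ln N}} . \tag{8}
$$

*For every $\epsilon<0$,*

$$
\mathrm{SPP}=N^{-\zeta+o(1)},\qquad \zeta=\max_{0\le s\le\bar s}\zeta_s>0,\qquad \bar s=\max_{0\le\vartheta\le1}s_\vartheta, \tag{9}
$$

*where $\zeta_s$ and $s_\vartheta$ are the unique solutions of*

$$
\mathcal L\big[p\,(pa)^{-\zeta_s}e^{-s\xi}\big]=1,\qquad \mathcal L\big[p^{m+1}(pae^{\vartheta\xi})^{-s_\vartheta}\big]=1 . \tag{10}
$$

The large-sample SPP is therefore an order parameter, zero below threshold and of order $\epsilon$ just above it. The transition is rounded on the scale $(\ln N)^{-1/2}$, so it looks gradual even in enormous samples.

The first assertion follows at once from (7): for $\epsilon>0$ we have $S_t/t\to-\epsilon$, so $Z_\infty<\infty$ almost surely. To prove (8), by (7) and the monotonicity of $Z_t$ it suffices to show that for each $\eta>0$,

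$$
\langle Z_t^{-\eta}\rangle\asymp\delta,\qquad \delta=\epsilon+t^{-1/2}. \tag{11}
$$

Sums like $Z_t$ govern survival in branching processes in random environments [15]. We borrow from that theory the idea of conditioning $S_t$ to stay low, and use martingale approximation [16] to handle correlations.

Write $\xi_l$ for the $l$th term of $S_t$. By Hölder continuity and exponential mixing,

$$
M_t=\sum_{l\ge1}\mathbb E[\xi_l+\epsilon\,|\,\omega_1\dots\omega_t]=S_t+\epsilon t+O(1)
$$

is a martingale with bounded increments. Conditioning on a word changes the law of the remaining symbols by a bounded factor. The conditional variance of $M_{t+l}-M_t$ is therefore at least $c\,\mathrm{Var}(S_l)-C$. We fix $l$ so that this exceeds one for all $k$ near $k_*$, and count time in blocks of $l$ steps. This changes $t$, $\epsilon$ and $Z_t$ only by bounded factors.

The process $X_i=x+\epsilon i-M_i$ now has drift $\epsilon$ and conditional variance at least one. Its increments, and those of $M_i$, are bounded by some $K\ge1$. Let $\tau$ be the first time that $X_i\le0$. We claim that

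$$
\Pr(\tau>t)\lesssim(1+x)\delta\quad\text{for }x>0,\qquad \Pr(\tau>t)\gtrsim\delta\quad\text{for }x=1 . \tag{12}
$$

Let $\tau_R$ be the exit time from $(0,R)$, and $H$ the probability of leaving through the top. Optional stopping for $X$ and $X^2$ gives

$$
x\le H(R+K),\qquad HR-K\le x+\epsilon\,\mathbb E\tau_R,\qquad \mathbb E\tau_R\le H(R+K)^2+K^2 .
$$

For the upper bound take $R=1/(8\delta)$. We may assume $R>\max(K,x)$, since otherwise the bound is trivial. The last two inequalities give $H\lesssim(1+x)/R$ and $\mathbb E\tau_R\lesssim(1+x)R$. Hence $\Pr(\tau>t)\le H+\mathbb E\tau_R/t\lesssim(1+x)\delta$. The same argument applies conditionally on any initial word.

For the lower bound take $\lambda=\delta/K^2$ and $R=2/\lambda$. The first inequality gives $H\gtrsim\delta$. Restart the clock and $M$ when $X$ reaches $R$. A fall to zero within $t$ steps requires $M_i\ge R+\epsilon i$ for some $i\le t$. This drives the supermartingale $\exp(\lambda M_i-\lambda^2K^2i/2)$ from $1$ to at least $e^{3/2}$, and so has probability at most $e^{-3/2}$. This proves (12).

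If $Z_t\le e^x$, then $S_i\le x$ for all $i\le t$. By (12), $\Pr(Z_t\le e^x)\lesssim(1+x)\delta$, and summing over integer $x$ gives the upper bound in (11).

For the lower bound, start at $x=1$. For small $\epsilon$, the variance bound makes the conditional mean of $e^{-X_i/2}$ grow by a factor of at least $1+c$ per step. This process is bounded up to time $\tau$, so $\sum_i\mathbb E[e^{-X_i/2};\tau>i]\lesssim1$. Applying (12) from time $i$ onwards yields

$$
\mathbb E[Z_t;\tau>2t]\lesssim\delta\sum_{i\le t}\mathbb E\big[e^{-X_i}(1+X_i);\tau>i\big]\lesssim\delta .
$$

Thus $Z_t$ has bounded conditional mean on the event $\tau>2t$, whose probability is $\gtrsim\delta$. Jensen's inequality completes the proof of (11), and with it of (8).

We next prove (9). Both $pa$ and $pae^{\vartheta\xi}$ are below one, so (10) has unique solutions, with $\zeta_0=0$ and $s_\vartheta>0$. Fix maximizers $s$ and $\vartheta$ in (9), and let $Q$ and $Q'$ be the Gibbs measures of the two weights in (10).

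Split the past into the word $w$ of the first $t_1$ symbols and the word $w'$ of the next $t_2-t_1$. Write $P,A,S$ and $P',A',S'$ for their products and sums. By the definition of the two depths, $PA\asymp1/N$ and $P'A'Z_{t_2}\asymp1$. With $Y=\ln Z_{t_2}-\vartheta S'$, we therefore have $Q(w)\asymp PN^\zeta e^{-sS}$ and $Q'(w')\asymp P'^{\,m+1}e^{\bar sY}$. Equation (7) becomes

$$
\mathrm{SPP}\asymp\sum_{w,w'}PP'^{\,m+1}\asymp N^{-\zeta}\sum_{w,w'}Q(w)Q'(w')\,e^{-W},\qquad W=(\bar s-s)Y+s(Y-S). \tag{13}
$$

The weights $Q(w)Q'(w')$ sum to one, because both words are defined by stopping rules. Moreover, $e^{-Y}\asymp P'A'e^{\vartheta S'}\le1$. Also $Z_{t_2}\gtrsim\max(e^S,e^{S+S'})$, which gives $Y\ge S-C$. Hence $W$ is bounded below, and $\mathrm{SPP}\lesssim N^{-\zeta}$.

For the matching lower bound we show that $W=o(\ln N)$ in probability under these weights. Differentiating (10) gives

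$$
\frac{d\zeta_s}{ds}=\frac{\langle\xi\rangle_Q}{\langle-\ln pa\rangle_Q},\qquad \frac{ds_\vartheta}{d\vartheta}=\frac{s_\vartheta\langle\xi\rangle_{Q'}}{\langle-\ln (pae^{\vartheta\xi})\rangle_{Q'}} .
$$

At $s=0$ the first slope is positive, since $\langle\xi\rangle=-\epsilon$. Thus $\zeta>0$, and at the maximizer $\langle\xi\rangle_Q\ge0$, with equality if $s<\bar s$. Likewise, $\langle\xi\rangle_{Q'}>0$ forces $\vartheta=1$, and $\langle\xi\rangle_{Q'}<0$ forces $\vartheta=0$.

By the ergodic theorem, up to errors $o(\ln N)$, we then have $\ln Z_{t_2}=S+\max(S',0)$ and $\max(S',0)=\vartheta S'$. To the same accuracy, $Y=S$ and $W=(\bar s-s)S$. Either $s=\bar s$ or $S=o(\ln N)$, so $W=o(\ln N)$. This proves (9).

Near threshold the exponent takes a simple form. The function $\zeta_s$ is concave, by convexity of $\ln\mathcal L$. Expanding (10) to second order places its maximum at $s\simeq|\epsilon|/\Sigma^2<\bar s$, and gives

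$$
\zeta\simeq\frac{\epsilon^2}{2\Sigma^2(\lambda_u-\lambda_s)},\qquad \epsilon\to0^-, \tag{14}
$$

where $\lambda_u=-\langle\ln p\rangle$ and $\lambda_s=\langle\ln a\rangle$ are the master's Lyapunov exponents. The critical powers in (8) and (14) depend neither on the nonlinearities nor on the neighbor counts $m,n_1,n_2$.

Next, we locate the synchronization points. *For $\epsilon<0$, conditionally on $\mathbf z$ being a synchronization point, the average of any Hölder observable over its last $t_1$ steps converges in probability to its mean under $Q$.* Indeed, the words whose average misses that mean by a fixed amount have $Q$-probability $O(N^{-c})$. By (13) they contribute $O(N^{-\zeta-c})$ to SPP, a vanishing fraction of the total.

This determines the finite-time expansion rate $\Lambda$ of the synchronization points. It also determines their sparseness, measured by $\alpha=\ln N/\ln(1/r_1)$, which is larger where the neighbors are farther away. Since $r_1\asymp A_{t_1}$,

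$$
\Lambda\to-\langle\ln p\rangle_Q,\qquad \alpha\to1+\frac{\langle\ln p\rangle_Q}{\langle\ln a\rangle_Q}. \tag{15}
$$

Typical points obey (15) with $\mu$ in place of $Q$. Just below threshold, $\langle\ln(b/a)\rangle_Q=k$, which is less than the typical value. The first points to synchronize are thus those whose past contracted the slave unusually strongly *relative to the master*.

Such points need not be sparse or weakly expanding. Take a master with two linear branches, of widths $p=(0.6,0.4)$ and contractions $a=(10^{-3},10^{-6})$, so that $k_0=\ln2.5$. Drive two different slaves, with $b/a=(4,8)$ and $b/a=(8,4)$. With common offsets, each slave differs from the master by at most $0.007$.

Let $\nu$ be the frequency of branch 1 under $Q$; its typical value is $0.6$. In (15), $\Lambda$ decreases with $\nu$, and $\alpha$ increases with $\nu$ because $\ln p_1/\ln a_1>\ln p_2/\ln a_2$. Solving $\langle\ln(b/a)\rangle_Q=k$ gives Table I. The first slave obeys both rules observed in [4], and the second reverses both.

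**Table I. One master, two opposite routes to synchronization.** The third and fourth columns hold for $k$ slightly below $k_*$. The last two follow from (17).

| $b/a$ | $k_*$ | $\nu$ | Synchronization points, compared with typical points | $k(-\infty)$ | $k(+\infty)$ |
|---|---|---|---|---|---|
| $(4,8)$ | $2.4\ln2$ | $0.6+(k_*-k)/\ln2$ | sparser, less expanding | $\ln4$ | $\ln8$ |
| $(8,4)$ | $2.6\ln2$ | $0.6-(k_*-k)/\ln2$ | denser, more expanding | $\ln8$ | $\ln4$ |

The same geometry decides the zipper effect. For $q\ne1$, define $D_q^{(j)}$ by $\langle\mu_j(B(\mathbf x_j,r))^{q-1}\rangle=r^{(q-1)D_q^{(j)}+o(1)}$. Negative $q$ probes sparse regions, and large $q$ probes dense ones. *For every $k>k_0$,*

$$
D_q^{(1)}=1+d(0),\qquad D_q^{(2)}=1+\max_{0\le\vartheta\le1}d(\vartheta),\qquad \mathcal L\big[p^q(ae^{\vartheta\xi})^{(1-q)d(\vartheta)}\big]=1, \tag{16}
$$

*where the last equation defines $d(\vartheta)>0$.* The master's formula is classical, and related spectra arise for filtered signals [11] and self-affine measures [17].

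For the slave, (6) shows that the defining average is $\asymp r^{q-1}\sum_wP^q$, summed over words stopped when $AZ$ reaches $r$. Fix a maximizing $\vartheta$, put $\beta=(1-q)d(\vartheta)$, and let $Q''$ be the Gibbs measure of the weight in (16). Then

$$
r^\beta\sum_wP^q\asymp\sum_wP^q(AZ)^\beta\asymp\big\langle(Ze^{-\vartheta S})^\beta\big\rangle_{Q''},
$$

and we must show that this is $r^{o(1)}$. The slope $d'(\vartheta)$ has the sign of $\langle\xi\rangle_{Q''}$. As before, $\ln Z-\vartheta S=o(|\ln r|)$ in probability, which gives the lower bound.

For $q>1$ the upper bound follows from $Z\ge e^{\vartheta S}$. For $q<1$ we use $Z_t^\beta\le(t+1)^\beta\sum_le^{\beta S_l}$. At fixed $l$ and $t$, the sum of $P_t^q(A_te^{S_l})^\beta$ over all words is $\asymp\mathcal L[p^q(ae^\xi)^\beta]^l\,\mathcal L[p^qa^\beta]^{t-l}$. Both factors are at most one, because $d(\vartheta)\ge d(1),d(0)$. Since $l\le t=O(|\ln r|)$, the total is at most a power of $|\ln r|$. This proves (16).

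For linear branches, now put $\beta=(1-q)d(0)$ and $\pi_i=p_i^qa_i^\beta$. The convex function $F(\vartheta)=\sum_i\pi_ie^{\beta\vartheta\xi_i}$ has $F(0)=1$. For $q>1$, the two dimensions agree exactly when $F\ge1$ on $[0,1]$, that is, when $F'(0)\ge0$. For $q<1$, they agree exactly when $F\le1$ on $[0,1]$, that is, when $F(1)\le1$. Hence $D_q^{(2)}=D_q^{(1)}$ if and only if $k\ge k(q)$, where

$$
k(q)=\begin{cases}\sum_i\pi_i\ln(b_i/a_i),&q>1,\\[2pt] \beta^{-1}\ln\sum_i\pi_i(b_i/a_i)^\beta,&q<1.\end{cases} \tag{17}
$$

Both expressions tend to $k_*$ as $q\to1$. *The SPP transition therefore occurs exactly when the zipper passes the information dimension*, which links the descriptions of [4] and [5].

In our example, $\pi_2\to1$ as $q\to+\infty$. As $q\to-\infty$, we have $\pi_1\to1$ and $\pi_2^{1/\beta}\to a_2p_2^{-\ln a_1/\ln p_1}<1/2$. These limits give the last two columns of Table I. The sparse end of the spectrum closes before the dense end for the first slave, and after it for the second.

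These results also quantify local prediction. By (6), a master state known to within $r_1$ fixes the slave to within order $Z_{t_1}r_1$. Just below threshold, this amplification is $N^{|\epsilon|/(\lambda_u-\lambda_s)+o(1)}$ at typical points, but only $N^{o(1)}$ at synchronization points. They are thus better sites for prediction, as proposed in [4], although they form a vanishing fraction of the sample. A vanishing SPP does not, however, exclude a continuous relation between the systems. By (6), the two attractors are homeomorphic for all $k>k_0$, on both sides of the transition.

We have assumed throughout that samples are independent and that neighborhoods are defined by rank. The laws (8)–(17) are proved for the maps (4), whose expanding coordinates have already locked. For flows such as the Rössler pair we have proved conditions under which SPP vanishes or persists, together with the bound (3), but we have not located the threshold or derived the critical behavior. Within these limits, the gradual microscopic build-up of synchronization is the finite-sample form of a sharp transition, and its sparse-to-dense order depends on the mismatch. The next question is whether the same critical powers hold when the mismatch also affects the expanding direction, where the separations in (6) can cancel.

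---

[1] A. Pikovsky, M. Rosenblum and J. Kurths, *Synchronization* (Cambridge University Press, 2001); L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).

[2] N. F. Rulkov, M. M. Sushchik, L. S. Tsimring and H. D. I. Abarbanel, Phys. Rev. E **51**, 980 (1995); L. M. Pecora, T. L. Carroll and J. F. Heagy, Phys. Rev. E **52**, 3420 (1995).

[3] L. Pastur, S. Boccaletti and P. L. Ramazza, Phys. Rev. E **69**, 036201 (2004).

[4] N. Lahav, I. Sendiña-Nadal, C. Hens, B. Ksherim, B. Barzel, R. Cohen and S. Boccaletti, *Synchronization of chaotic systems: a microscopic description*, arXiv:1811.11909.

[5] N. Lahav *et al.*, Sci. Rep. **12**, 2508 (2022).

[6] T. Caby, M. Gianfelice, B. Saussol and S. Vaienti, *Topological synchronisation or a simple attractor?*, arXiv:2210.07941.

[7] M. Gianfelice, *A note on the topological synchronization of unimodal maps*, arXiv:2405.07661.

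[8] B. R. Hunt, E. Ott and J. A. Yorke, Phys. Rev. E **55**, 4029 (1997).

[9] P. So, E. Barreto, K. Josić, E. Sander and S. J. Schiff, Phys. Rev. E **65**, 046225 (2002); N. F. Rulkov and V. S. Afraimovich, arXiv:nlin/0303022.

[10] J. Arnhold, P. Grassberger, K. Lehnertz and C. E. Elger, Physica D **134**, 419 (1999).

[11] R. Badii *et al.*, Phys. Rev. Lett. **60**, 979 (1988); P. Paoli, A. Politi, G. Broggi, M. Ravani and R. Badii, Phys. Rev. Lett. **62**, 2429 (1989).

[12] A. Śpiewak, *On the convergence of the False Nearest Neighbours algorithm*, arXiv:2611.18087.

[13] J.-P. Eckmann and D. Ruelle, Rev. Mod. Phys. **57**, 617 (1985).

[14] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms* (Springer, 1975); W. Parry and M. Pollicott, Astérisque **187–188** (1990).

[15] M. V. Kozlov, Theory Probab. Appl. **21**, 791 (1976); J. Geiger, G. Kersting and V. A. Vatutin, Ann. Inst. H. Poincaré Probab. Statist. **39**, 593 (2003).

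[16] M. I. Gordin, Soviet Math. Dokl. **10**, 1174 (1969). For conditioned ergodic sums at zero drift, see I. Grama, J.-F. Quint and H. Xiao, Ergodic Theory Dynam. Systems **44**, 50 (2024).

[17] J. M. Fraser, L. D. Lee, I. D. Morris and H. Yu, Nonlinearity **34**, 6331 (2021).
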